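\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\RN}{\ensuremath{\mathbb{R}}}
\newcommand{\cposts}{c_{\mathit{posts}}}
\DeclareMathOperator{\back}{back}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof that Link Crossing Number is \NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, by a direct reduction from feedback arc set, of the theorem of de~Mesmay, Schaefer and Sedgwick that the link crossing number is \NP-hard. The proof also covers five weaker notions of link equivalence, one of which had been left open.
\end{abstract}

\section{Introduction}

A \emph{link} is a finite family of disjoint, tame, simple closed curves in $\RN^3$, its \emph{components}, considered up to ambient isotopy. A \emph{diagram} of a link is a generic projection to the plane which records, at each crossing, the strand that passes over. The \emph{crossing number} $c(L)$ is the least number of crossings in a diagram of $L$.

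Knots and links have been tabulated by crossing number since the nineteenth century, but no efficient way of computing this invariant is known; see Lackenby's survey~\cite{L17}. De~Mesmay, Schaefer and Sedgwick showed that none should be expected.

\begin{theorem}[de Mesmay, Schaefer, and Sedgwick~\cite{MSS20}]\label{thm:main}
Given a diagram of a link $L$ and an integer $k$, it is \NP-hard to decide whether $c(L)\le k$.
\end{theorem}

Their proof, the only one we know of, starts from a restricted bipartite crossing number problem, shown to be hard by Mu\~noz, Unger and Vr\v{t}o~\cite{MUV02}. To simulate a bipartite drawing, it builds a framework of linearly many concentric chains joined by hinges, proves that the minimal diagram of this framework is essentially unique, and then attaches two kinds of guards and the edges of the graph.

Our proof starts from feedback arc set, one of Karp's original problems. Each vertex of a directed graph becomes a loop. These loops are nested in the plane but lie at different levels in space, so they can be nested in any order. Each arc becomes two rectangles, one standing inside the other, which reach up to the loops of its tail and its head. The rectangles cross exactly when the inner one has to reach further, that is, when the arc points backward. Everything is held in place by a single closed chain and one extra component. There are no hinges or guards, and we never have to determine what a minimal diagram looks like.

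We keep several ideas from~\cite{MSS20}: simulating weights by parallel copies, selecting one copy and smoothing it, using a heavy frame, and stacking objects at different levels so that an isotopy can reorder them. Weights by parallel copies go back to Garey and Johnson's work on graph crossing number~\cite{GJ83}, and Cabello and Mohar~\cite{CM13} use a heavy cycle to anchor a drawing. Encoding feedback arc set by one crossing gadget per arc is an idea of Eades and Wormald~\cite{EW94}, though our gadget is different. For a similar simplification of another hardness result on links, see~\cite{CCNS25}. The only hardness result we assume is Karp's.

The following weakenings of isotopy are considered in~\cite{MSS20}. Two links, with a bijection between their components, are
\begin{itemize}
\item[$(i)$] \emph{parity-linking-number equivalent} if corresponding pairs of components have the same linking number modulo $2$,
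\item[$(ii)$] \emph{linking-number equivalent} if, for suitable orientations, corresponding pairs have the same linking number,
\item[$(iii)$] \emph{link-homotopic} if one can be deformed into the other with distinct components staying disjoint,
\item[$(iv)$] \emph{concordant} if corresponding components cobound disjoint embedded annuli in $S^3\times[0,1]$,
\item[$(v)$] \emph{linkedness-equivalent} if a pair of components forms a split link exactly when the corresponding pair does.
\end{itemize}

\begin{corollary}\label{cor:weak}
For each of the relations $(i)$--$(v)$, it is \NP-hard to decide, given a diagram of a link $L$ and an integer $k$, whether $L$ is related to a link $L'$ with $c(L')\le k$. For $(i)$ and $(ii)$ the problem is \NP-complete.
\end{corollary}

Cases $(i)$--$(iv)$ are proved in~\cite{MSS20}, where hardness in case $(v)$ is left open.

Section~\ref{sec:P} collects what we need about feedback arc sets, weights and the frame. Section~\ref{sec:NPH} proves the theorem and the corollary.

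\section{Preliminaries}\label{sec:P}

\subsection{Feedback Arc Set}

Let $G=(V,E)$ be a directed graph without loops. An \emph{ordering} is a bijection $\pi\colon V\to\{1,\ldots,|V|\}$. An arc $uv$ is \emph{backward} if $\pi(u)>\pi(v)$, and $\back(\pi)$ is the number of backward arcs. Since a directed graph is acyclic exactly if it has an ordering without backward arcs, the hardness of feedback arc set can be stated as follows.

\begin{theorem}[Karp~\cite{K72}]
Given a directed graph without loops or parallel arcs and an integer $k$, it is \NP-complete to decide whether some ordering $\pi$ has $\back(\pi)\le k$.
\end{theorem}

\begin{lemma}\label{lem:regular}
If parallel arcs are allowed, the problem remains \NP-hard for graphs in which all vertices are incident with the same number of arcs.
\end{lemma}

\begin{proof}
Suppose $G$ has $n$ vertices and $m$ arcs. For every ordered pair $uv$ of distinct vertices which is not an arc of $G$, add an arc $vu$. Any two vertices are now joined by exactly two arcs. If an ordering has $b$ backward arcs in $G$, then $m-b$ of the $\binom n2$ forward pairs are arcs of $G$, and each of the others gives a new backward arc. So the ordering has $2b+\binom n2-m$ backward arcs in the new graph.
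\end{proof}

\subsection{Linking and Weights}

Two components of a diagram \emph{clasp} if they cross exactly twice and each passes over once. They then have linking number $\pm1$, so they cross in every diagram of the link. Being closed curves, they always cross at least twice.

A \emph{weighted diagram} $D$ is a diagram without self-crossings in which each component $K$ has a positive integer weight $\omega(K)$. A crossing of $K$ with $K'$ has weight $\omega(K)\omega(K')$, and $c(D)$ is the total weight of the crossings. The \emph{expansion} of $D$ replaces each $K$ by $\omega(K)$ disjoint parallel copies, which pass over and under as $K$ does. It is an ordinary diagram with $c(D)$ crossings.

A \emph{sketch} of $D$ is a family of simple closed curves in general position in the sphere $\RN^2\cup\{\infty\}$, one for each component of $D$ and with the same name and weight, such that components which clasp in $D$ cross at least twice. A sketch has no over/under information. Its \emph{weight} is the total weight of its crossings.

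\begin{lemma}\label{lem:weights}
Let $L$ be the link represented by the expansion of a weighted diagram $D$. Then
\begin{itemize}
\item[$(i)$] $L$ depends only on the weighted link represented by $D$, and
\item[$(ii)$] $D$ has a sketch of weight at most $c(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
In space, the copies of $K$ are parallel longitudes of a tubular neighborhood of $K$. They do not cross $K$ in the plane, so they have linking number $0$ with it, and this determines them up to isotopy. This proves $(i)$.

For $(ii)$, take a diagram of $L$ with $c(L)$ crossings and keep one copy of each $K$, chosen uniformly and independently at random. Give that copy weight $\omega(K)$. A crossing between copies of distinct components $K$ and $K'$ is kept with probability $1/(\omega(K)\omega(K'))$, so it contributes $1$ to the expected weight. Hence, for some choice, the crossings between distinct curves have total weight at most $c(L)$. If $K$ and $K'$ clasp in $D$, so do their copies in the expansion, and therefore the chosen curves cross at least twice.

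Now forget the over/under information. At each self-crossing, cut the curve and reconnect it without crossing, in the one of the two ways that leaves a single closed curve. This does not affect crossings between distinct curves, so the result is the required sketch.
\end{proof}

\subsection{The Frame}

For $m\ge1$, let $\Theta$ be the graph consisting of the path
\[
\ell,\ s,\ x_1,y_1,z_1,\ \ldots,\ x_m,y_m,z_m,\ r,
\]
which we call the \emph{floor}, and one more vertex $t$ adjacent to $\ell$, $s$ and $r$. So $\Theta$ is a cycle with the chord $st$.

A \emph{frame} consists of simple closed curves of two kinds. There is a \emph{post} for each vertex of $\Theta$, named after that vertex, and a \emph{bar} for each edge. Each bar crosses the posts of its two endpoints twice each, and there are no other crossings in the frame. The next lemma lets us treat posts as points.

\begin{lemma}\label{lem:frame}
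Suppose we are given a frame in the sphere and some further simple closed curves, all in general position. Suppose each further curve avoids the bars, crosses some post, and crosses no post more than twice. Then the posts bound disjoint disks, and after shrinking each disk to a point:
\begin{itemize}
\item[$(i)$] the bars contain a crossing-free drawing of $\Theta$ with these points as vertices;
\item[$(ii)$] each further curve is still simple, and meets $\Theta$ exactly in the vertices whose posts it crossed; two curves with no post in common keep all their crossings;
\item[$(iii)$] only one face of $\Theta$ has both $\ell$ and $r$ on its boundary, and its closure is a disk $\Delta$ bounded by the floor and the path $\ell,t,r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be a post. Since $\Theta-p$ is connected, the other posts all lie on one side of $p$. Let $B_p$ be the closed disk on the other side. If $p'\neq p$, then $B_{p'}$ is connected, misses the curve $p$, and has its boundary outside $B_p$. So the disks are disjoint, and shrinking them gives a sphere again.

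A bar or further curve that crosses $p$ meets $B_p$ in a single arc. One that does not cross $p$ crosses another post, so it misses $B_p$. This gives $(ii)$. It also shows that each bar turns into two arcs joining its endpoints, and keeping one of them gives $(i)$.

Finally, $\Theta$ consists of three internally disjoint paths from $s$ to $t$, so it has three faces, each bounded by two of these paths. As $\ell$ and $r$ are interior vertices of different paths, $(iii)$ follows.
\end{proof}

\section{NP-hardness of Link Crossing Number}\label{sec:NPH}

We first prove Theorem~\ref{thm:main}. Let $(G,k)$ be an instance of the problem in Lemma~\ref{lem:regular}, with vertex set $V=\{1,\ldots,n\}$, arcs $e_1,\ldots,e_m$, and $d$ arcs incident with each vertex. We may assume $0\le k<m$. We construct a link $L$ and a number $k'$ such that $c(L)\le k'$ if and only if some ordering $\pi$ has $\back(\pi)\le k$.

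\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.39,
  framebar/.style={double,double distance=2pt,line cap=round,line join=round}]
% bars
\foreach \x in {3,5.5,8,10.5,13,15.5}
  {\draw[framebar] (\x+0.5,-1)--(\x+2,-1);}
\draw[framebar] (0.9,0.45)--(2.59,-0.72);
\draw[framebar] (18.48,-0.85)--(22,0.5);
\draw[framebar] (-0.5,0.4)--(-0.5,-4)--(2.5,-4);
\draw[framebar] (3,-1.5)--(3,-3.5);
\draw[framebar] (3.5,-4)--(23.5,-4)--(23.5,0.4);
% posts
\foreach \x in {3,5.5,8,10.5,13,15.5,18}
  {\draw[thick] (\x,-1) circle (0.75);}
\draw[thick] (3,-4) circle (0.75);
\draw[thick] (0,4) circle (4);
\draw[thick] (23,4) circle (4);
% rails
\foreach \q in {1,2,3}
  {\draw[blue,thick] (0,4-\q)--(23,4-\q) arc (-90:90:\q)
     --(0,4+\q) arc (90:270:\q)--cycle;}
\draw[dashed,gray] (0,4)--(23,4);
% hooks
\draw[red,thick] (5.5,-2.3) rectangle (10.5,3.5);
\draw[red,thick] (7.82,-1) rectangle (8.18,1.5);
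\draw[red,thick] (13,-2.3) rectangle (18,2.5);
\draw[red,thick] (15.32,-1) rectangle (15.68,3.5);
% labels
\node at (-3.5,4) {\small $\ell$};
\node at (26.5,4) {\small $r$};
\node at (1.8,-1.9) {\small $s$};
\node at (3,-5.4) {\small $t$};
\node at (11.7,4.5) {\footnotesize $S$};
\node at (5.5,-3) {\small $x_1$};
\node at (8,-3) {\small $y_1$};
\node at (10.5,-3) {\small $z_1$};
\node at (13,-3) {\small $x_2$};
\node at (15.5,-3) {\small $y_2$};
\node at (18,-3) {\small $z_2$};
\end{tikzpicture}
\caption{The projection of the link, with the frame in black, three rails in blue, and the hooks of two arcs in red. The arc on the left is forward. The arc on the right is backward, so its pin crosses its cap.}\label{fig:link}
\end{figure}

\paragraph{The curves.}
We call the second coordinate in the plane \emph{height}, and the third coordinate in space \emph{level}. Let $S$ be a long horizontal segment at height $n+1$. For any function $h\colon V\to[1,n]$ we draw the following curves, as in Figure~\ref{fig:link}.
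\begin{itemize}
\item A frame, which does not depend on $h$. The posts $\ell$ and $r$ are the circles of radius $n+1$ about the ends of $S$. The other posts of the floor are small circles in a row, with $x_1,\ldots,z_m$ in the vertical strip between $\ell$ and $r$. All bars, and all posts other than $\ell$ and $r$, lie at heights less than $1$.
\item For each vertex $v$, a \emph{rail} $R_v$, consisting of the points at distance $n+1-h(v)$ from $S$. Its lower side has height $h(v)\le n$, and its upper side has height at least $n+2$. Each side crosses $\ell$ and $r$ once.
\item For each arc $e_i=uv$, two rectangles that avoid the bars. The \emph{pin} is thin, starts inside the post $y_i$, and rises to height $h(u)+\frac12$. The \emph{cap} starts below the floor, has its vertical sides running through the posts $x_i$ and $z_i$, and rises to height $h(v)+\frac12$. Pins and caps are called \emph{hooks}. The pin \emph{belongs} to $u$, and the cap belongs to $v$.
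\end{itemize}

Next we lift these curves to space. Put $R_v$ at level $v$. Tilt each hook belonging to $v$ so that its left side is at level $v+\frac13$ and its right side at level $v-\frac13$; it then clasps $R_v$. The rail and the hooks of $v$ form the \emph{layer} of $v$. The curves within a layer are disjoint, and different layers occupy disjoint ranges of levels. Tilt $\ell$ and $r$ so that they lie above all layers at heights at most $n$, and below all layers at heights at least $n+2$; they then clasp every rail. Lastly, lift the small posts and then the bars so that each post clasps every hook and bar it crosses. This step does not depend on $h$, since nothing at a height less than $1$ does.

For every $h$ the lifted curves are pairwise disjoint. Moving $h$ along a segment in the cube $[1,n]^V$ therefore gives a piecewise smooth isotopy, and \emph{the link does not depend on $h$}.

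\paragraph{The weights.}
Let
\[
q=dn(n+1)\qquad\text{and}\qquad w=q+2k+1,\qquad\text{so that}\qquad wq+2k<w^2.
\]
Give weight $w^2$ to the posts and bars, weight $w$ to the rails, and weight $1$ to the hooks. When $h$ is an ordering $\pi$, the projection is a weighted diagram $D_\pi$. By Lemma~\ref{lem:weights}$(i)$, the expansions of all the $D_\pi$ represent one and the same link $L$.

There are three kinds of crossings in $D_\pi$. First, each post crosses the curves it clasps twice each. The total weight $\cposts$ of these crossings does not depend on $\pi$. Second, a hook belonging to $v$ crosses the $\pi(v)$ outermost rails twice each. This gives $\sum_v 2d\pi(v)=q$ crossings of weight $w$. Third, the pin and the cap of an arc cross twice if the arc is backward, and not at all otherwise. Hence
\[
c(D_\pi)=\cposts+wq+2\back(\pi).
\]

The reduction outputs the expansion of $D_\pi$ for the identity ordering, together with
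\[
k'=\cposts+wq+2k.
\]
All weights are polynomially bounded, so this takes polynomial time. If some ordering $\pi$ has $\back(\pi)\le k$, then $c(L)\le c(D_\pi)\le k'$.

\paragraph{The converse.}
Suppose that $c(L)\le k'$. By Lemma~\ref{lem:weights}$(ii)$ there is a sketch of weight at most $k'$. Set aside two crossings for every clasp involving a post. These have total weight $\cposts$, so the remaining crossings weigh at most $wq+2k<w^2$. It follows that no remaining crossing involves a post or a bar, and that no two rails cross. We can therefore apply Lemma~\ref{lem:frame}, with the rails and hooks as the further curves, and shrink the posts to points.

Each rail now consists of two arcs from $\ell$ to $r$, and both must lie in $\Delta$. These $2n$ arcs are disjoint except at their ends. So they are linearly ordered, each one separating the floor from all later ones. Let $\rho_v$ be the first of the two arcs of $R_v$, and let $\pi(v)$ be the position of $\rho_v$ among $\rho_1,\ldots,\rho_n$ in this order. We show that $\back(\pi)\le k$.

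The pin of $e_i$ has become an arc from $y_i$ to itself, and its cap has become two arcs from $x_i$ to $z_i$. A hook crosses the rail it clasps, and the two have no post in common. So each hook has an arc that lies in $\Delta$ and crosses that rail; from now on we identify the hook with this arc. A hook belonging to $v$ starts on the floor, crosses $R_v$, and returns to the floor. It therefore crosses each $\rho_u$ with $\pi(u)\le\pi(v)$ at least twice. Set aside two crossings for each such pair of a hook and an arc $\rho_u$. These are $\sum_v 2d\pi(v)=q$ crossings of weight $w$, so \emph{at most $2k$ crossings remain}.

Now let $e_i=uv$ be a backward arc. Its cap belongs to $v$ and $\pi(u)>\pi(v)$, so no crossing of this cap with $\rho_u$ has been set aside. If the cap crosses $\rho_u$, it does so at least twice. Otherwise it stays in the disk between the floor and $\rho_u$. Follow the pin of $e_i$, which belongs to $u$, from $y_i$ in both directions until it first reaches $\rho_u$. This gives two arcs that share only $y_i$, and each of them separates $x_i$ from $z_i$ in that disk. So the cap crosses the pin at least twice.

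In either case, at least two of the remaining crossings are between the cap of $e_i$ and a rail or a pin. Different arcs have different caps, so $2\back(\pi)\le2k$. This proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
We use the same reduction. If some ordering has $\back(\pi)\le k$, we can take $L'=L$. Conversely, let $L'$ be related to $L$, with $c(L')\le k'$. Copies of clasping components form a Hopf link in $L$. The corresponding components of $L'$ have odd linking number in cases $(i)$--$(iv)$, and are not split in case $(v)$. Either way, they cross in every diagram of $L'$. This is all that the proof of Lemma~\ref{lem:weights}$(ii)$ uses about the link, so there is a sketch of weight at most $k'$. As above, it yields an ordering with $\back(\pi)\le k$.

For membership in \NP\ in cases $(i)$ and $(ii)$, we may assume that $k$ is less than the number of crossings in the input. Guess a diagram with at most $k$ crossings, a bijection between components, and orientations, and compare the linking numbers.
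\end{proof}

\section{Conclusion}

The lower bound in Section~\ref{sec:NPH} uses one fact from knot theory: two components that form a Hopf link must cross. The rest is an argument about curves in the plane, which is why the choice of equivalence relation plays no role.

For the same reason, the method needs many components. It says nothing about knots or about links with a bounded number of components, for which the question of hardness is raised in~\cite{MSS20}. We also do not know whether the link crossing number problem lies in \NP. Lackenby~\cite{L26} has recently bounded the number of Reidemeister moves between two diagrams of a link by a polynomial that depends on the link. A single polynomial for all links would make the problem \NP-complete.

\end{document}
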